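\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\hh}{\mathbb H}
\newcommand{\pp}{\mathbb P}
\newcommand{\ee}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\eu}{|\mathrm{eu}(X)|}
\newcommand{\pdeg}{\deg_{\rm par}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Prob}{Prob}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defprop}[prop]{Definition-Proposition}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\title{Flat bundles over curves of finite type: Lyapunov exponent and degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

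\begin{abstract}
Consider a flat bundle with non-expanding cusp monodromy over a hyperbolic Riemann surface of finite type, and a holomorphic line subbundle. We show that the preimages of any hyperplane under the associated developing map, when they form a discrete set, have an asymptotic density in large balls of the hyperbolic plane. This density is related to the Lyapunov exponent by an exact formula. No assumption is made on the rank or on the monodromy group. This extends the formula of Deroin and Dujardin for parabolic projective structures, and identifies the defect in the inequality of Eskin, Kontsevich, M\"oller and Zorich with a count of zeros.
\end{abstract}

\maketitle

\section*{Introduction}

Deroin and Dujardin \cite{DD} discovered that the Lyapunov exponent of a parabolic projective structure on a Riemann surface $X$ of finite type is determined by the rate at which its developing map covers the sphere:
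\begin{equation}\label{eq:DD}
\chi=\frac12+\frac{\deg}{\eu}.
\end{equation}
The aim of this paper is to prove such a formula for all flat bundles over $X$ whose Lyapunov exponents are defined. To a line subbundle of a flat bundle and a flat hyperplane we attach:
\begin{itemize}
\item[-] a \emph{degree}, which counts their intersections in large balls of the universal cover;
\item[-] a \emph{boundary term}, which counts their intersections at the cusps and generically vanishes;
\item[-] a \emph{Lyapunov exponent}.
\end{itemize}
We define these three numbers first, and then state the results.

\subsection{Flat bundles and developing maps}
Write $X=\Gamma\bs\hh$, with curvature $-1$, so that $\vol(X)=2\pi\eu$. Let $\rho:\Gamma\to \mathrm{GL}(V)$ be a complex representation of dimension $d$, and $\mathcal V$ the associated flat bundle. Throughout, $\rho$ is \emph{non-expanding}: the eigenvalues of peripheral elements have modulus $1$. This is exactly the condition under which the cocycle of $\mathcal V$ over the geodesic flow is integrable \cite[\S2]{EKMZ}. Its exponents are denoted $\lambda_1\ge\dots\ge\lambda_d$.

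Let $\mathcal L$ be a holomorphic line subbundle of the Deligne extension of $\mathcal V^*$ to the compactification $\overline X$. A nonzero meromorphic section of $\mathcal L$ is a meromorphic map
\[F:\hh\to V^*,\qquad F(\gamma\tau)=F(\tau)\circ\rho(\gamma)^{-1}.\]
At each cusp, in the standard parameter $q$, it is a finite sum of terms $q^\kappa(\log q)^m\varphi(q)$, with $\kappa$ real and $\varphi$ holomorphic at $0$. The \emph{order} of such a sum is the least exponent of $q$ in its expansion. The parabolic degree of $\mathcal L$ is
\[\pdeg\mathcal L=\sum_{x\in\overline X}\ord_xF,\]
and its \emph{developing map} is $s=[F]:\hh\to\pp(V^*)$.

\subsection{The degree}
For $v\in V$ put $f_v(\tau)=F(\tau)(v)$. If $f_v\not\equiv0$, then $Z_v=\dv f_v-\dv F$ is the pull-back under $s$ of the hyperplane $v^\perp$. Its points are always counted with multiplicity.

\begin{defprop}\label{dp}
For every $v$ such that $f_v\not\equiv0$ and every $o\in\hh$, the limit
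\[\delta(v)=\lim_{R\to\infty}\frac{\#\big(Z_v\cap B(o,R)\big)}{\vol B(o,R)}\]
exists, is finite, and does not depend on $o$. The \emph{degree} is $\deg(v)=\vol(X)\,\delta(v)$.
\end{defprop}

Let $\Gamma^0$ be the preimage in $\Gamma$ of the identity component of the Zariski closure of $\rho(\Gamma)$, and let $X^0=\Gamma^0\bs\hh$. The \emph{boundary term} is
\[b(v)=\frac1{[\Gamma:\Gamma^0]}\sum_{p}\ \min_{\xi}\,(\ord_\xi f_v-\ord_\xi F)\ \ge0.\]
Here $p$ runs over the punctures of $X^0$, $\xi$ runs over the lifts of $p$ to $\partial\hh$, and orders are computed on $X^0$. Thus $b(v)=0$ if $X$ is compact or if $\rho(\Gamma^0)v$ spans $V$.

\subsection{The Lyapunov exponent}
The functions $f_{\rho(\gamma)v}=f_v\circ\gamma^{-1}$ span a representation $W_v$ of $\Gamma$, which is a subquotient of $V$. We let $\chi(v)$ be its top Lyapunov exponent. Brownian motion with generator $\Delta$ stays at sublinear distance from a unit speed geodesic, so this is the normalization of \cite{DD}.

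\subsection{The main results}

\begin{theo}\label{thm}
Let $X$ be a hyperbolic Riemann surface of finite type, $\rho$ any non-expanding representation, and $\mathcal L$ as above. For every $v$ such that $f_v\not\equiv0$,
\[\chi(v)=\frac{\pdeg\mathcal L+\deg(v)+b(v)}{\eu}.\]
\end{theo}

If $s(\hh)$ is not contained in a hyperplane, then $\chi(v)=\lambda_1$ and $b(v)=0$ for $v$ outside finitely many proper subspaces (see \S\ref{s:appl}). If $\rho$ is strongly irreducible, this holds for every $v\ne0$. For trivial $\rho$, the theorem says that a meromorphic function on $\overline X$ has as many zeros as poles. This example shows that $b(v)$ cannot be omitted. It also shows that the convergence in Definition-Proposition \ref{dp} is in general not uniform in $v$, although it is uniform for parabolic projective structures \cite{DD}. We obtain no rate of convergence.

Let us compare with earlier work. Eskin, Kontsevich, M\"oller and Zorich \cite{EKMZ} proved the inequality $\lambda_1\ge\pdeg\mathcal L/\eu$ (they use curvature $-4$, which doubles the exponents). Over a compact K\"ahler base, Daniel and Deroin \cite{DaD} expressed the defect as an intersection number with a harmonic current. Yu and Zhang \cite{YZ} recently treated irreducible bundles over punctured curves, and expressed the defect as the mass of a regularized Poincar\'e--Lelong term against a harmonic measure. These formulas do not count zeros in balls. The closest result is due to Costantini \cite{Co}, who considered the Ces\`aro mean in $R$ of the ratio in Definition-Proposition \ref{dp}. He proved that it gives a lower bound for the defect, for almost every $v$ and $o$, with equality when $X$ is compact and $\rho$ is irreducible.

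Theorem \ref{thm} gives equality on punctured surfaces, for arbitrary monodromy, and for every $v$ and $o$. It also removes the Ces\`aro mean, which remained in \cite{Co} even for compact $X$. Passing to exterior powers yields the following statement.

\begin{coro}\label{cor:sum}
Let $\mathcal E$ be a rank $k$ subbundle of the Deligne extension of $\mathcal V$. Let $\chi(\mathcal E)$ be the top exponent of the smallest flat subbundle of $\bigwedge^k\mathcal V$ containing $\bigwedge^k\mathcal E$; it equals $\lambda_1+\dots+\lambda_k$ if, for instance, $\bigwedge^k\rho$ is irreducible. For $P$ in a dense Zariski open set of subspaces of codimension $k$ in $V$, the divisor in $\hh$ along which $\mathcal E$ is not transverse to $P$ has a density $\delta(P)$, and
\[\chi(\mathcal E)=\frac{\pdeg\mathcal E}{\eu}+2\pi\delta(P).\]
If $\bigwedge^k\rho$ is strongly irreducible, this holds for every $P$.
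\end{coro}

The next result characterizes the case of equality in \cite{EKMZ}. Criteria in terms of the limit set appear in \cite{DaD} for compact $X$, and the ``only if'' part is contained in \cite{YZ}.

\begin{coro}\label{cor:omit}
If $\rho$ is strongly irreducible, then $\lambda_1=\pdeg\mathcal L/\eu$ if and only if the developing map omits at least one hyperplane.
\end{coro}

In rank two we recover \eqref{eq:DD}, and can allow cone points of any angle and any holonomy.

\begin{coro}\label{cor:cone}
Consider a projective structure on $X$ with branch points of total order $k$, and with a regular singularity of angle $2\pi\vartheta_p\ge0$ at each puncture $p$ (the parabolic case is $\vartheta_p=0$). For all but finitely many $z\in\pp^1$, and for all $z$ if the holonomy is non-elementary,
\[\chi=\frac12+\frac{\deg(z)-\frac12\big(k+\sum_p\vartheta_p\big)}{\eu}.\]
\end{coro}

As in \cite{EKMZ,Co}, the proof starts from Green's formula for circle means of $\log|f_v|$. To count zeros in balls we need the increments of these means, and not only their growth rate. This raises two difficulties.

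The first is that large circles in the projective bundle are not known to equidistribute beyond situations such as \cite{BGM,BEW}. We show in Section \ref{s:horo} that they are always asymptotically invariant under the geodesic flow.

The second is that $f_v$ has zeros very deep in a cusp whenever its leading coefficient there is very small. For transcendental monodromy no lower bound for these coefficients is available. We show in Section \ref{s:deep} that at most depths the coefficients behave as if they were either zero or large.

\subsection{Notation}~

$G=\mathrm{PSL}(2,\rr)$, and $K$ is the stabilizer of $o$. After conjugation, $o=i$.

$a_t=\mathrm{diag}(e^{t/2},e^{-t/2})$, $n_u=\left(\begin{smallmatrix}1&0\\u&1\end{smallmatrix}\right)$ and $N=\{n_u\}$. Thus $a_tn_u=n_{ue^{-t}}a_t$.

$|\gamma|$ is the word length, and $\Gamma_T=\{\gamma:d(o,\gamma o)\le T\}$. Thus $\#\Gamma_T\le Ce^T$.

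$C$ and $c$ are positive constants. They may depend on $X,\rho,F,v,o$ and on fixed test functions, but not on times or scales.

\section{Generalities}

\subsection{A reduction}
\begin{lem}\label{l:red}
It suffices to prove Definition-Proposition \ref{dp} and Theorem \ref{thm} under the assumption
\begin{itemize}
\item[(H)] $w\mapsto f_w$ is injective, $\rho(\Gamma)v$ spans $V$, and $\rho(\Gamma)$ has connected Zariski closure.
\end{itemize}
\end{lem}

\begin{proof}
Put $I=[\Gamma:\Gamma^0]$, and let $W^0$ be the span of the functions $f_{\rho(\gamma)v}$, $\gamma\in\Gamma^0$. Evaluation defines $F^0:\hh\to(W^0)^*$, hence a line bundle $\mathcal L^0$ over $X^0$. These data satisfy (H). If $D$ is the divisor $\dv F^0-\dv F$ on $X^0$, then
\[\pdeg\mathcal L^0=I\pdeg\mathcal L+\deg D+I\,b(v).\]
The new divisor of zeros differs from $Z_v$ by the lift of $D$, whose density is $\deg D/\vol(X^0)$ by the lattice point theorem. Finally, $W_v$ is the sum of the translates of $W^0$. These are pull-backs of $W^0$ under isometries of $X^0$, so $W^0$ has top exponent $\chi(v)$. The formula for $\mathcal L^0$ is therefore the desired one.
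\end{proof}

We assume (H) until Section \ref{s:appl}. Then $b(v)=0$, and we write $\chi=\chi(v)=\lambda_1$.

\subsection{Cusps and norms}
For each puncture, choose a coordinate $\tau=x+iy$ sending one of its lifts to $\infty$. Scale these coordinates so that the horoballs $\{y\ge1\}$ and their translates are disjoint, avoid $\dv F$, and lie at distance at least $2$ from $o$. Setting $y=1$ outside the horoballs defines a \emph{height} function $y$ on $X$.

Fix a fundamental domain $\mathcal F$ made of a bounded set and one half-strip for each cusp. Define $\gamma(\tau)$ by $\tau\in\gamma(\tau)\mathcal F$. Then $d(\tau,\gamma(\tau)o)\le\log y(\tau)+C$. If $\tau$ and $\tau'$ are joined by a path of length $s$ and height at most $Y$, then
\begin{equation}\label{eq:word}
|\gamma(\tau)^{-1}\gamma(\tau')|\le C(1+s)Y.
\end{equation}

We use a continuous family of Hermitian norms on $V$ such that
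\begin{equation}\label{eq:lip}
\|\rho(\gamma)w\|_{\gamma\tau}=\|w\|_\tau,\qquad\big|\log\|w\|_\tau-\log\|w\|_{\tau'}\big|\le C\,d(\tau,\tau').
\end{equation}
To construct it at a cusp, write the monodromy of the generator $\tau\mapsto\tau+p$ as $Ue^{p\mathsf N}$ (Jordan decomposition). Choose $\mathsf H$ commuting with $U$ such that $[\mathsf H,\mathsf N]=2\mathsf N$. As $\rho$ is non-expanding, $U$ preserves a Hermitian norm. Put $\|w\|_\tau=\|y^{-\mathsf H/2}e^{-x\mathsf N}w\|$, and extend smoothly over the compact part.

\subsection{Random geodesics}
Let $\psi$ be a smooth, right $K$-invariant probability density on $G$, supported where $d(go,o)\le1$. The symbols $\Prob$ and $\ee$ refer to $\psi(g)dg$, and we put $\tau_t=ga_to$. The law of $\Gamma ga_t$ has density at most $C$ for all $t$. By mixing, it converges to the Haar probability measure. In particular
\begin{equation}\label{eq:height}
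\Prob\Big(\max_{t\le t'\le t+s}y(\tau_{t'})\ge Y\Big)\le C(1+s)/Y.
\end{equation}

\subsection{Green's formula}
Choose a $\Gamma$-invariant function $\mathsf h$ which equals $(\ord F)\log|q|$ in the cusps, and is smooth except for logarithmic singularities prescribed by $\dv F$. Put $u_w=\log|f_w|-\mathsf h$. Then $u_{\rho(\gamma)w}(\gamma\tau)=u_w(\tau)$, and
\[\Delta u_w=2\pi[Z_w]+\Omega,\]
where $\Omega$ is smooth with compact support on $X$ and $\int_X\Omega=2\pi\pdeg\mathcal L$. Let $\theta$ be a smooth radial probability kernel, and set $M(R)=\ee\,(\theta*u_v)(\tau_R)$.

\begin{lem}\label{l:green}
Assume that for every small $h>0$, and for $\psi$ and $\theta$ supported within distance $h$ of $o$, we have $M(R+h)-M(R)\to\chi h$. Then Definition-Proposition \ref{dp} and Theorem \ref{thm} hold.
\end{lem}

\begin{proof}
The mean of a function $U$ on the circle of radius $R$ about $x$ has derivative $(2\pi\sinh R)^{-1}\int_{B(x,R)}\Delta U$. By mixing, the contribution of $\Omega$ to $M'(R)$ tends to $\pdeg\mathcal L/\eu$. If $n(R)=\#(Z_v\cap B(o,R))$, the contribution of $Z_v$ lies between $n(R-2h)/\sinh R$ and $n(R+2h)/\sinh R$. Integrating over $[R,R+h]$ gives
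\[\frac{n(R-2h)}{\sinh(R+h)}\le\chi-\frac{\pdeg\mathcal L}{\eu}+o(1)\le\frac{n(R+3h)}{\sinh R}.\]
Since $h$ is arbitrarily small and $\vol B(o,R)\sim2\pi\sinh R$, the result follows.
\end{proof}

\section{Horocycle invariant measures}\label{s:horo}

Let $\mathcal B=\Gamma\bs(G\times\pp(V))$, with $G$ acting on the right on the first factor. Let $\mu_R$ be the law of $(ga_R,[v])$ in $\mathcal B$. This family is tight, and its limit points project to the Haar measure. They are $N$-invariant, because $ga_Rn_u=gn_{ue^{-R}}a_R$.

For almost every $g$, the Oseledets theorem gives $V=V^+(g)\oplus V^-(g)$. Here $V^+$ is the space of exponent $\chi$, and $V^-$ is the sum of the other spaces. By \eqref{eq:lip}, $V^+$ depends only on the backward endpoint $g0$, and $V^-$ only on the forward endpoint $g\infty$.

\begin{lem}\label{l:top}
Every limit point of $(\mu_R)$ is carried by the bundle $\pp(V^+)$.
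\end{lem}

\begin{proof}
We claim that $v\notin V^-(\eta)$ for almost every $\eta\in\partial\hh$. Otherwise, choose a subspace $U\ni v$ of maximal dimension for which $\Xi(U)=\{\eta:U\subset V^-(\eta)\}$ has positive measure. Distinct translates $U'$ of $U$ have almost disjoint sets $\Xi(U')$. The union of the sets $\Xi(U')\times\Xi(U')$ has full measure, since $\Gamma$ is ergodic on $\partial\hh\times\partial\hh$. Hence $U$ is its only translate. By (H) we get $U=V$, which is absurd.

So the angle between $v$ and $V^+(ga_R)$, measured with $\|\cdot\|_{\tau_R}$, tends to $0$ almost surely. The laws of $\Gamma ga_R$ have uniformly bounded densities, so Lusin's theorem applied to $V^+$ concludes the proof.
\end{proof}

\begin{prop}\label{p:rigid}
Let $\mu$ be an $N$-invariant probability measure on $\mathcal B$, which projects to the Haar measure and is carried by $\pp(V^+)$. Then $\mu$ is invariant under $(a_t)$.
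\end{prop}

\begin{proof}
The conditional measures $\mu_g$ define a $\Gamma$-equivariant map on $G/N$, where $\Gamma$ acts ergodically. Regard $H=\mathrm{GL}(V)$ as a real algebraic group. We use two known facts.
\begin{itemize}
\item[-] There are an algebraic subgroup $H_0$ and a measurable equivariant map $\phi:G/N\to H/H_0$ through which every measurable equivariant map to an $H$-variety factors. Moreover $\phi(ga_t)=\phi(g)\sigma_t$ for a continuous one-parameter subgroup $(\sigma_t)$ of $N_H(H_0)/H_0$ \cite[Theorems 4.3 and 4.7]{BF}.
\item[-] The action of $H$ on probability measures on $\pp(V)$ has locally closed orbits and real algebraic stabilizers \cite[\S3.2]{Z}.
\end{itemize}
By ergodicity the $\mu_g$ lie in a single $H$-orbit. Therefore $V^+(g)=\phi(g)V_0$ and $\mu_g=\phi(g)\nu$, where $V_0$ and $\nu$ are fixed by $H_0$, and $\nu$ is carried by $\pp(V_0)$. Also $\sigma_tV_0=V_0$.

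Let $J$ be the stabilizer of $V_0$ in $N_H(H_0)$. Let $J_0$ be the product of $H_0$ and the kernel of $J\to\mathrm{PGL}(V_0)$. Choose an algebraic linear representation $\pi$ of $J$ with kernel $J_0$, and write $\pi(\sigma_t)=e^{tZ}$. It suffices to prove that $Z=0$. Indeed $\sigma_t$ then lies in the identity component of $J_0/H_0$, which fixes $\nu$.

\medskip\noindent\emph{Step 1. The eigenvalues of $Z$ are purely imaginary.}
Lift $\phi$ to a measurable equivariant map $\tilde\phi:G\to H$. The element $j(g,t)=\tilde\phi(g)^{-1}\tilde\phi(ga_t)$ of $J$ represents $\sigma_t$. Its inverse is the cocycle of $\mathcal V$, written in the frame $\tilde\phi$. This cocycle has a single exponent on $V^+$, and a measurable change of frame does not affect growth rates in measure. So the ratio of the extreme singular values of $j(g,t)|_{V_0}$ is $e^{o(|t|)}$ in measure as $t\to\pm\infty$. Since $\pi$ factors through the image of $J$ in $\mathrm{PGL}(V_0)$, its coefficients are bounded by a power of this ratio. Hence $\|e^{tZ}\|=e^{o(|t|)}$.

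\medskip\noindent\emph{Step 2. Blowing up at a density point.}
This is a classical device in rigidity theory, see e.g.\ \cite{Su}. Put $g_x=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $\varphi(x)=\phi(g_x)$. For almost every $x\in\rr$,
\[\rho(\gamma)\varphi(x)=\varphi(\gamma x)\,\sigma_{\log\gamma'(x)}.\]
Let $x_0$ be a point of approximate continuity of $\varphi$ such that $(\Gamma g_{x_0}a_{-t})_{t\ge0}$ is dense in $\Gamma\bs G$. Given $\eta\in\mathbb Q$, put $h(x)=-1/(x-\eta)$. There are $t_n\to\infty$ and $h_n\to h$ in $G$ such that $\gamma_n=g_{x_0}a_{-t_n}h_n$ belongs to $\Gamma$. Then $\gamma_nx=x_0+e^{-t_n}h_n(x)$. Along a subsequence, and for almost every $x$, we get
\[\rho(\gamma_n)\varphi(x)\sigma_{t_n}=\varphi(\gamma_nx)\sigma_{\log h_n'(x)}\longrightarrow\varphi(x_0)\,\sigma_{-2\log|x-\eta|}.\]

Let $\Sigma$ be the Zariski closure of $(\sigma_t)$. Take $m>\dim H+\dim\Sigma$, and distinct points $x_1,\dots,x_m$ at which this convergence holds for every rational $\eta$. The points $(\varphi(x_0)\sigma_{-2\log|x_l-\eta|})_{l\le m}$ all lie in the closure of a single orbit of $H\times\Sigma$ in $(H/H_0)^m$. Since $\Sigma$ acts freely on $H/H_0$, the Zariski closure of
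\[\{(\sigma_{-2\log|x_l-\eta|})_{l\le m}:\eta\in\mathbb Q\}\subset\Sigma^m\]
has dimension less than $m$.

\medskip\noindent\emph{Step 3. Conclusion.}
Suppose $Z\ne0$. By Step 1, some matrix coefficient of $\pi$ takes on $\sigma_t$ either the value $t$, or the value $e^{i\beta t}$ with $\beta$ real and nonzero. By Step 2, the $m$ functions $\log(\eta-x_l)$, or the $m$ functions $(\eta-x_l)^{-2i\beta}$, satisfy a nontrivial polynomial relation for large $\eta$. Analytic continuation around $x_l$ gives the $l$-th function infinitely many values and leaves the others unchanged. So the polynomial vanishes on a product of infinite sets, a contradiction.
\end{proof}

\begin{cor}\label{c:incr}
Fix $h>0$. As $R\to\infty$,
\[\ee\log\|v\|_{\tau_{R+h}}-\ee\log\|v\|_{\tau_R}\to\chi h.\]
Moreover $\mu_{R+h}(E)-\mu_R(E)\to0$ for every continuous function $E$ on $\mathcal B$ with $|E|\le C\log2y$.
\end{cor}

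\begin{proof}
We have $\mu_{R+h}=\mu_Ra_h$, and $E$ is uniformly integrable by \eqref{eq:height}. This gives the second assertion. The first difference is the $\mu_R$-integral of the bounded continuous function $\log(\|w\|_{ga_ho}/\|w\|_{go})$. Its integral against any $(a_t)$-invariant measure carried by $\pp(V^+)$ is $\chi h$.
\end{proof}

\section{The local model at a cusp}\label{s:model}

In this section and the next one we fix a puncture. The letter $\xi$ denotes a horoball above it.

\subsection{A piecewise linear approximation}
For $w\ne0$, the expansion of $q^{-\ord F}f_w$ starts with $e^{i\kappa\tau}$ times a nonzero polynomial in $\tau$. Let $0=\kappa_0<\dots<\kappa_J$ be the values of $\kappa$ that occur. Let $V_j$ be the subspace where $\kappa\ge\kappa_j$, with $V_{J+1}=0$. These subspaces are invariant under the monodromy at the cusp. Put
\[\omega_j(\tau,w)=\log\frac{\|w\|_\tau}{\|w\bmod V_{j+1}\|_\tau}\in[0,\infty],\qquad\Lambda(\omega,y)=\min_j\,(\omega_j+\kappa_jy).\]
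Since $\omega_J=0$, the concave function $\Lambda(\omega,\cdot)$ vanishes at $0$ and is at most $\kappa_Jy$. It can be written as
\[\Lambda(\omega,y)=\sum_{j=1}^J(\kappa_j-\kappa_{j-1})\min(y,y_j(\omega)),\qquad y_j(\omega)=\max_{m\ge j}\ \min_{l<j}\frac{\omega_l-\omega_m}{\kappa_m-\kappa_l},\]
where indices $m$ with $\omega_m=\infty$ are omitted. The corners $y_j$ are homogeneous of degree one in $\omega$, and they have the following properties.
\begin{itemize}
\item[(a)] For every $Y$, $\min(y_j,Y)$ is a $C$-Lipschitz function of the numbers $\min(\omega_l,\kappa_JY)$. Indeed this truncation does not change $\Lambda$ on $[0,Y]$.
\item[(b)] If $0<y_j<\infty$, some $\omega_l$ lies in $[cy_j,\kappa_Jy_j]$. To see this, consider the two lines meeting at the corner.
\item[(c)] If $y_j=\infty$, then $\omega_0=\infty$.
\end{itemize}

\begin{lem}\label{l:model}
In the cusp, uniformly in $w\ne0$,
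\[\theta*u_w=\theta*\big(\log\|w\|_\tau-\Lambda(\omega(\tau,w),y)\big)+O(\log2y).\]
\end{lem}

\begin{proof}
By equivariance and compactness, we only need to consider $|x|\le Cy$ with $y$ large. Decompose $w=\sum w_j$, with $w_j$ in a fixed complement of $V_{j+1}$ in $V_j$. Then
\[q^{-\ord F}f_w(\tau)=\sum_je^{i\kappa_j\tau}\big(P_j(w_j,\tau)+O(e^{-cy}\|w_j\|)\big),\]
where $w_j\mapsto P_j(w_j,\cdot)$ is an injective linear map to polynomials. The functions $z^me^{i\kappa_jz}$ are linearly independent, and translation by $\tau$ distorts the norm of a polynomial of bounded degree by at most a power of $y$. Hence the maxima of $u_w$ on the Euclidean discs of radii $1$ and $3$ about $\tau$ are both equal to
\[\max_j(\log\|w_j\|-\kappa_jy)+O(\log y)=\log\|w\|_\tau-\Lambda(\omega(\tau,w),y)+O(\log y).\]
If a subharmonic function is at most $A$ on the larger disc and at least $A-\e$ somewhere on the smaller one, its $L^1$ distance to $A$ on the smaller disc is at most $4\pi\e$. So the error has $L^1$ norm $O(\log y)$ on each Euclidean unit disc. It remains to cover the support of $\theta$ by such discs.
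\end{proof}

\subsection{Freezing the model in each horoball}
Choose a basis $\ell_1,\dots,\ell_d$ of $V^*$ such that the annihilator of each $V_{j+1}$ is spanned by an initial segment of it. Put $\|w\|=\max_i|\ell_i(w)|$, and
\[\omega^i(\gamma)=\log\frac{\|w\|}{|\ell_i(w)|},\qquad\text{where }w=\rho(\gamma)^{-1}v.\]
Let $\omega_j(\gamma)$ be the minimum of $\omega^i(\gamma)$ over the $\ell_i$ annihilating $V_{j+1}$. If $\tau$ lies in the horoball $\gamma\{y\ge1\}$, then \eqref{eq:lip} gives
\begin{equation}\label{eq:freeze}
\omega_j(\tau,v)=\omega_j(\gamma)+O(1+d(\tau,\gamma o)).
\end{equation}

For a horoball $\xi$, let $\gamma_\xi=\gamma(\tau)$, where $\tau$ is the point of $\xi$ nearest to $o$. Put $D_r=d(\tau_r,\gamma_\xi o)$ if $\tau_r\in\xi$, and $D_r=0$ outside the horoballs. A geodesic from $go$ enters $\xi$ at bounded distance from $\gamma_\xi o$. If it stays there for a time $s$, it reaches the height $ce^{s/2}$. So \eqref{eq:height} implies
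\begin{equation}\label{eq:D}
\ee(D_r^2)\le C.
\end{equation}

Let $r_\xi\ge1$ be the distance from $go$ to $\xi$. On the circle of radius $R$ about $go$, the coordinate $y$ attached to $\xi$ equals $e^{-r_\xi}/(\cosh R-\sinh R\cos\varphi)$, where $\varphi$ is the angle. It is thus at least $e^k$ on a proportion
\[\frac2\pi\arcsin\sqrt{\frac{(e^{-r_\xi-k}-e^{-R})_+}{2\sinh R}}\]
of the circle. Define $I_\xi(r)=\frac2\pi\,\ee\sqrt{(e^{-r_\xi-r}-e^{-2r})_+}$. For $k\ge0$ and $R\ge1$ we obtain
\begin{equation}\label{eq:scale}
e^k\Prob\big(\tau_R\in\xi,\ y(\tau_R)\ge e^k\big)=I_\xi(R-k)\,(1+O(e^{-R})),
\end{equation}
where the last factor is at least $1$. In particular $\sum_\xi I_\xi(r)\le C$. Note that $I_\xi(r)=0$ for $r\le1$.

\section{Zeros deep in the cusps}\label{s:deep}

Fix $j$, and put $Y_\xi=\log y_j(\omega(\gamma_\xi))$. The corners of the model are the heights near which $f_v$ vanishes, so $Y_\xi$ measures the depth of a row of zeros in $\xi$. For a function $\zeta$ with compact support in $\rr$, set
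\[S_\zeta(k,r)=\sum_\xi\zeta(Y_\xi-k)\,I_\xi(r).\]

\begin{prop}\label{p:deep}
\begin{enumerate}
\item[(i)] The sum of $I_\xi(r)$ over the horoballs with $Y_\xi=\infty$ tends to $0$ as $r\to\infty$.
\item[(ii)] If $\zeta\ge0$ is Lipschitz, there is a function $\e_\zeta$, integrable near $+\infty$, such that
\[|S_\zeta(k,r)-S_\zeta(k,r')|\le\e_\zeta(k)\qquad\text{whenever }|r-r'|\le k.\]
\end{enumerate}
\end{prop}

The proof takes up the rest of this section. Since $X$ has a puncture, $\Gamma$ is free, and we fix free generators. We shall use the standard bound
\begin{equation}\label{eq:sph}
|\varphi_\lambda(r)|\le C(1+r)e^{-r\min(\lambda,1/4)}
\end{equation}
for the spherical function with Laplace eigenvalue $\lambda\ge0$.

\subsection{Escape from subspaces}

\begin{lem}\label{l:coset}
Let $Q\ge2$ be an integer, $\Gamma'$ a subgroup of index at least $Q$ (possibly infinite), and $T\ge Q^6$. Then each coset $\Gamma'\gamma$ contains at most $Ce^T/Q$ elements of $\Gamma_T$.
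\end{lem}

\begin{proof}
For a coset $\mathfrak c=\Gamma'\gamma$, let $1_{\mathfrak c}\in L^2(\Gamma'\bs\hh)$ be the indicator function of a ball of small fixed radius about $\gamma o$. The number to be estimated is at most $Ce^T\langle\mathcal A1_{\mathfrak c},1_{\Gamma'}\rangle$, where $\mathcal A$ averages over balls of radius $T+1$. Let $\Pi$ be the spectral projector of $-\Delta$ on $[0,Q^{-3}]$. By \eqref{eq:sph}, $\|\mathcal A(1-\Pi)\|\le C/Q$. So it suffices to show that $f=\Pi1_{\mathfrak c}$ has norm at most $CQ^{-1/2}$, for every $\mathfrak c$.

We have $\|\nabla f\|\le Q^{-3/2}\|f\|$. By the Poincar\'e inequality, the numbers $\langle f,1_{\mathfrak c'}\rangle$ attached to adjacent cosets differ by at most $CQ^{-3/2}\|f\|$. Take a connected set of $Q$ cosets containing $\mathfrak c$. For one of them, $|\langle f,1_{\mathfrak c'}\rangle|\le CQ^{-1/2}\|f\|$. Hence $\|f\|^2=\langle f,1_{\mathfrak c}\rangle\le CQ^{-1/2}\|f\|$.
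\end{proof}

The next lemma is a form of escape from subvarieties (compare \cite{EMO}). Its constants do not depend on the representation.

\begin{lem}\label{l:escape}
Let $\Gamma$ act linearly on $V^*$ in any way. Let $\ell\ne0$ be a vector, $Q\ge2$ an integer, and $T=Q^{6d^2}$. There is a subspace $\Phi\ni\ell$, with at most $Q^d$ translates, which has the following property.

Assign to each element of $\Gamma$ at most $d+1$ subspaces of $V^*$. For $r\ge(d+1)T$, put $\gamma_0=\gamma(\tau_{r-dT})$ and $\alpha=\gamma_0^{-1}\gamma(\tau_r)$. Then, with probability at least $1-CQ^{-c}$, we have $|\alpha|\le CT^3$ and
\[\alpha\ell\in U\ \Longrightarrow\ \alpha\Phi\subset U\qquad\text{for every $U$ assigned to $\gamma_0$.}\]
\end{lem}

\begin{proof}
Choose $\Phi$ of minimal dimension among the subspaces which contain $\ell$ and have at most $Q^{\operatorname{codim}\Phi}$ translates. The whole space is one of them. Say that $\alpha$ is \emph{bad} for $U$ if $\alpha\ell\in U$ and $\alpha\Phi\not\subset U$. If $U$ has at most $Q$ translates, no $\alpha$ is bad for it, since $\Phi\cap\alpha^{-1}U$ would contradict minimality.

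Let $T'\ge T$, and give each element of $\Gamma_{T'}$ the weight $e^{-T'}$. Let $p_m$ be the supremum, over $\dim U\le m$, of the weight of the tuples in $\Gamma_{T'}^m$ whose product $\alpha_1\cdots\alpha_m$ is bad for $U$. Then $p_0=0$, and we claim that
\[p_m^2\le C(Q^{-1}+p_{m-1}).\]
We may assume that $U$ has more than $Q$ translates. Put $\alpha'=\alpha_2\cdots\alpha_m$. By the Cauchy--Schwarz inequality, the square of the weight is at most $C$ times the weight of the tuples $(\alpha_1,\tilde\alpha_1,\alpha_2,\dots,\alpha_m)$ such that $\alpha'$ is bad for both $\alpha_1^{-1}U$ and $\tilde\alpha_1^{-1}U$. By Lemma \ref{l:coset}, those for which these subspaces coincide have weight at most $C/Q$. For the others, $\alpha'$ is bad for the intersection, which has dimension at most $m-1$. This proves the claim. Hence $p_d\le CQ^{-2^{-d}}$.

Now cut the geodesic at the times $r-mT$, $0\le m\le d$. By \eqref{eq:height}, outside an event of probability $C/T+C/Y$, its height is at most $T^2$ on $[r-dT,r]$ and at most $Y$ at the cutting times. Then $|\alpha|\le CT^3$ by \eqref{eq:word}, and $\alpha$ is a product of $d$ elements of $\Gamma_{T'}$ with $T'=T+2\log Y+C$.

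There are at most $CYe^{r-dT}$ possible values of $\gamma_0$. For each of them there are at most $CY^{2d}e^{dT}Q^{-2^{-d}}$ bad products. Each value of $\gamma_0\alpha$ occurs with probability at most $CYe^{-r}$, because $\tau_r$ must lie within $\log Y+C$ of $\gamma_0\alpha o$. The total probability of failure is thus at most $C(T^{-1}+Y^{-1}+Y^{2d+2}Q^{-2^{-d}})$. Take $Y$ to be a small power of $Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:deep} (i)]
Apply Lemma \ref{l:escape} to the dual of $\rho$ and to $\ell_1$. Since the Zariski closure is connected, $\Phi$ is invariant. Assign to $\gamma_0$ the annihilator $U$ of $\rho(\gamma_0)^{-1}v$. The orbit of this vector spans $V$, so $\Phi\not\subset U$. If $\tau_r\in\xi$ and $Y_\xi=\infty$, then $\alpha\ell_1\in U$ by (c). This has probability at most $CQ^{-c}$ for large $r$, and $Q$ is arbitrary. We conclude by \eqref{eq:scale}.
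\end{proof}

\subsection{Gaps and specialization}
Let $t\in\cc^n$ be the list of the coordinates of $v$ and of the entries of $\rho(\gamma)^{\pm1}$, for $\gamma$ a generator, in the basis dual to $(\ell_i)$. Let $\mathcal P_L$ be the set of integer polynomials in $n$ variables which have degree at most $L$, and whose coefficients have absolute values summing to at most $e^L$. The following lemma is a quantitative version of the fact that the rank of a valuation is controlled by the transcendence degree.

\begin{lem}\label{l:cluster}
For $L\ge2$, the numbers $\log\log(1/|P(t)|)$, where $P\in\mathcal P_L$ and $0<|P(t)|\le1/3$, are covered by $n+1$ intervals of length $C\log L$.
\end{lem}

\begin{proof}
Let $m=n+2$ and $P_1,\dots,P_m\in\mathcal P_L$. Consider the $2^{B^m}$ sums of distinct monomials $P_1^{b_1}\cdots P_m^{b_m}$ with $0\le b_l<B$. Counting degrees and coefficients shows that they take at most $\exp(C(BL)^{n+1})$ values in $\mathbb Z[x_1,\dots,x_n]$. For $B=C'L^{n+1}$ with $C'$ large, two of them coincide. So the monomials satisfy a nontrivial linear relation with coefficients in $\{0,\pm1\}$.

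If the conclusion fails for intervals of length $\log2B$, we can choose the $P_l$ so that $|P_1(t)|\le1/3$ and $0<|P_{l+1}(t)|\le|P_l(t)|^{2B}$. Order the monomials lexicographically, starting from $b_m$. At $t$, each has modulus at most one third of the preceding one. This contradicts the relation.
\end{proof}

For large real $k$, let $L=L(k)$ be the largest integer $L\le e^{\sqrt k}$ such that
\begin{equation}\label{eq:gap}
\log(1/|P(t)|)\notin[e^kL^{-n-3},\,e^kL^{n+3}]\qquad\text{for all }P\in\mathcal P_L.
\end{equation}
Each $\mathcal P_L$ is finite, so $L(k)\to\infty$. By Lemma \ref{l:cluster}, the set $\{k:L(k)<L_1\}$ has length at most $C(\log L_1)^2$. Therefore
\begin{equation}\label{eq:int}
\int^{\infty}L(k)^{-c}\,dk<\infty\qquad\text{for every }c>0.
\end{equation}

We now replace approximate relations by exact ones. A similar use of effective elimination occurs in \cite{BV}. We rely on Brownawell's inequality \cite{Br}, in the form recalled in \cite[\S1]{Am}. Let $P_l$ be integer polynomials in $n$ variables, of degree at most $D$ and with coefficients bounded by $H$. If they have no common zero at distance less than $\e\le1$ from $t$, then
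\[\e^{(n+1)^2}\le C(n)^D\big(H\max(1,|t|)^2\big)^{(n+1)^2}\max_l|P_l(t)|^{D^{-n}}.\]

Apply this to all the $P\in\mathcal P_L$ with $|P(t)|<\exp(-e^kL^{n+3})$. For large $k$, they have a common zero $t'$ with $|t-t'|\le\exp(-e^kL^2)$. These polynomials include the relations between the generators and their inverses, so $t'$ defines a representation $\rho'$ of the free group $\Gamma$. From \eqref{eq:gap} and the bound on $|t-t'|$ we get
\begin{gather}
P(t')=0\quad\text{or}\quad|P(t')|\ge\exp(-e^k/L)\qquad\text{for all }P\in\mathcal P_L,\label{eq:dich}\\
\|\rho(\gamma)-\rho'(\gamma)\|\le\exp(-e^kL)\qquad\text{for }|\gamma|\le e^k.\label{eq:close}
\end{gather}

\subsection{Proof of Proposition \ref{p:deep} (ii)}
By \eqref{eq:int}, it suffices to obtain the bound $CL^{-c}$ for large $k$. By (a) and (b), we can write
\[\zeta\big(\log y_j(\omega(\gamma))-k\big)=\Psi\big(e^{-k}\omega^1(\gamma),\dots,e^{-k}\omega^d(\gamma)\big).\]
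Here $\Psi$ is independent of $k$, and there is a constant $A$ such that $\Psi$ is a Lipschitz function of its arguments truncated at $A$, and vanishes unless one of them lies in $[1/A,A]$. Let $\Theta$ be the indicator function of the union of the horoballs $\xi$, and put
\[S(r)=\ee\big[\Theta(\tau_r)\,\Psi\big(e^{-k}(\omega^i(\gamma(\tau_r)))_i\big)\big].\]
By \eqref{eq:freeze}, \eqref{eq:D} and \eqref{eq:scale}, for $r\ge1$,
\begin{equation}\label{eq:SS}
S_\zeta(k,r)=S(r)+O\big(e^{-k}+e^{-r}S(r)\big).
\end{equation}

Set $Q=\lfloor L^{1/(60d^2)}\rfloor$ and $T=Q^{6d^2}\le L^{1/10}$. Call $\alpha$ \emph{short} if $|\alpha|\le L^{1/2}$. Let $\Gamma$ act on $V^*$ through $\rho'$, and let $\Phi_i\ni\ell_i$ be given by Lemma \ref{l:escape}. Define
\[\bar\omega^i(\gamma)=\log\frac{\|w\|}{\|w|_{\Phi_i}\|}\le\omega^i(\gamma),\qquad w=\rho(\gamma)^{-1}v,\]
where $\|w|_{\Phi_i}\|$ is the norm of $w$ as a linear form on $\Phi_i$. Finally put $B(\gamma)=\Psi(e^{-k}(\bar\omega^i(\gamma))_i)$.

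\medskip\noindent\emph{Step 1. Short times.}
Let $1\le r\le(d+1)T$. By \eqref{eq:word} and \eqref{eq:height}, $\gamma=\gamma(\tau_r)$ is short with probability at least $1-C/T$. In that case $\ell_i(\rho(\gamma)^{-1}v)$ is the value at $t$ of an element of $\mathcal P_L$, and $\log\|\rho(\gamma)^{-1}v\|=O(L)$. By \eqref{eq:gap}, each $e^{-k}\omega^i(\gamma)$ is at most $C/L$ or at least $L$, so $\Psi$ vanishes. Hence $S(r)\le C/T$.

\medskip\noindent\emph{Step 2. For $r\ge(d+1)T$, we have $S(r)=\ee[\Theta(\tau_r)B(\gamma(\tau_r))]+O(L^{-c})$.}
Fix $i$, and write $\gamma(\tau_r)=\gamma_0\alpha$ as in Lemma \ref{l:escape}. Let $w_0$ be the unit vector in the direction of $\rho(\gamma_0)^{-1}v$. For $\e\ge0$, let $U_\e$ be the span of the forms $\alpha'\ell_i$ such that $\alpha'$ is short and $|(\alpha'\ell_i)(w_0)|\le\e$. These subspaces are nested, so there are at most $d+1$ of them. Assign them to $\gamma_0$.

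With probability at least $1-CQ^{-c}$, the element $\alpha$ is short and $\alpha\Phi_i\subset U_\e$ for $\e=|(\alpha\ell_i)(w_0)|$. Choose a basis of $U_\e$ among its defining forms. The minors of this basis are values at $t'$ of elements of $\mathcal P_L$. By \eqref{eq:dich}, one of the maximal minors has modulus at least $\exp(-e^k/L)$. Since $L\le e^k/L$, Cramer's rule gives
\[|\phi(w_0)|\le\e\exp(Ce^k/L)\,\|\phi\|\qquad\text{for all }\phi\in U_\e.\]
Put $w=\rho(\alpha)^{-1}w_0$, so that $\log\|w\|=O(L)$. Using \eqref{eq:close}, we deduce that
\[\|w|_{\Phi_i}\|\le\exp(Ce^k/L)\big(|\ell_i(w)|+\exp(-e^kL)\big).\]
So, after truncation at $A$, the numbers $e^{-k}\omega^i$ and $e^{-k}\bar\omega^i$ differ by at most $C/L$. This completes Step 2.

\medskip\noindent\emph{Step 3. Slow variation.}
Let $\Gamma'$ be the common stabilizer of the $\Phi_i$. Its index $Q'$ is at most $Q^{d^2}=T^{1/6}$. If $\gamma'\in\Gamma'$ and $|\gamma'|\le e^k$, then by \eqref{eq:close}, multiplying $\gamma$ on the right by $\gamma'$ changes $\min(\bar\omega^i,Ae^k)$ by $O(|\gamma'|)$. As $B$ is bounded, we get
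\begin{equation}\label{eq:slow}
|B(\gamma\gamma')-B(\gamma)|\le C|\gamma'|e^{-k}\qquad\text{for all }\gamma\in\Gamma,\ \gamma'\in\Gamma'.
\end{equation}

For a coset $\mathfrak c=\gamma_{\mathfrak c}\Gamma'$, put $\Theta_{\mathfrak c}(\tau)=\Theta(\tau)1_{\{\gamma(\tau)\in\mathfrak c\}}$. This function is invariant under $\Gamma_{\mathfrak c}=\gamma_{\mathfrak c}\Gamma'\gamma_{\mathfrak c}^{-1}$. Let $m_{\mathfrak c}$ be its mean on $\Gamma_{\mathfrak c}\bs\hh$. Put also $B_{\mathfrak c}(\tau)=B(\gamma(\tau)\beta)$, where $\beta$ is a shortest word with $\gamma(\tau)\beta\in\mathfrak c$. Then $|\beta|\le Q'$, and $\Theta(\tau)B(\gamma(\tau))=\sum_{\mathfrak c}\Theta_{\mathfrak c}(\tau)B_{\mathfrak c}(\tau)$.

Fix $r_0\ge T$, and let $T\le s\le T+k$. For $u\in[0,1]$, the substitution $g\mapsto gn_{ue^{-r_0}}$ changes $\psi$ by $O(e^{-T})$ in $L^1$, and replaces $\tau_{r_0+s}$ by $ga_{r_0}n_ua_so$. The latter point is joined to $\tau_{r_0}$ by a path of length at most $s+1$. This path has height at most $e^{k/4}$, outside an event of probability $C(1+s)e^{-k/4}$. So \eqref{eq:word} and \eqref{eq:slow} give
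\[\ee\big[\Theta_{\mathfrak c}B_{\mathfrak c}(\tau_{r_0+s})\big]=\ee\Big[B_{\mathfrak c}(\tau_{r_0})\int_0^1\Theta_{\mathfrak c}(ga_{r_0}n_ua_so)\,du\Big]+O(e^{-T}+e^{-k/5}).\]

The surface $\Gamma_{\mathfrak c}\bs\hh$ has area at most $CQ'$, and its closed geodesics have length at least $c$. So its Cheeger constant is at least $c/Q'$, and its spectral gap is at least $c/Q'^2$. The function $\Theta_{\mathfrak c}-m_{\mathfrak c}$ is $K$-invariant and has bounded norm in $L^2(\Gamma_{\mathfrak c}\bs G)$. Expand the square, use $a_{-s}n_{u-u'}a_s=n_{(u-u')e^s}$, and apply \eqref{eq:sph} when $|u-u'|\ge e^{-s/2}$. This yields
\[\Big\|\int_0^1\Theta_{\mathfrak c}(\,\cdot\,n_ua_so)\,du-m_{\mathfrak c}\Big\|_{L^2(\Gamma_{\mathfrak c}\bs G)}^2\le Ce^{-s/2}+Cse^{-cs/Q'^2}\le Ce^{-c\sqrt T}.\]
The law of $\Gamma_{\mathfrak c}ga_{r_0}$ has a density with bounded $L^2$ norm. Summing over the $Q'$ cosets and using Step 2, we find that for $r_0+s\ge(d+1)T$,
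\[S(r_0+s)=\sum_{\mathfrak c}m_{\mathfrak c}\,\ee B_{\mathfrak c}(\tau_{r_0})+O(L^{-c}).\]
The main term does not depend on $s$. Taking $r_0=r-T$, we obtain $|S(r)-S(r')|\le CL^{-c}$ for $(d+1)T\le r\le r'\le r+k$.

If $r<(d+1)T<r'$, apply this to the pair $((d+1)T,r')$ and use Step 1. If both times are at most $(d+1)T$, Step 1 suffices. Since $S_\zeta(k,r)=0$ for $r\le1$, the proposition now follows from \eqref{eq:SS}.\qed

\section{Proof of Theorem \ref{thm} (and of Definition-Proposition \ref{dp})}

We check the hypothesis of Lemma \ref{l:green}. For each puncture and each $j\ge1$, define a continuous function $\Lambda_j$ on $\mathcal B$. In that cusp it equals $\min(y,y_j)-\min(1,y_j)$, where $y_j=y_j(\omega(\tau,w))$, and elsewhere it equals $0$. By Lemma \ref{l:model},
\[\theta*u_w=\theta*\log\|w\|_\tau-\sum(\kappa_j-\kappa_{j-1})\,\theta*\Lambda_j+E,\]
where the sum runs over the punctures and over $j$, and $|E|\le C\log2y$. The function $E$ is continuous on $\mathcal B$, because $w\mapsto\log|f_w|$ is continuous in $L^1_{\rm loc}$ for $w\ne0$.

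Radial convolution commutes with circle means, so applying $\theta$ amounts to replacing $\psi$ by $\theta*\psi$. By Corollary \ref{c:incr}, it only remains to prove that, for each $\Lambda_j$,
\begin{equation}\label{eq:last}
\mu_{R+h}(\Lambda_j)-\mu_R(\Lambda_j)\longrightarrow0.
\end{equation}
If $X$ is compact, there is nothing left to prove.

Fix a large $k_0$, and write $\Lambda_j=\Lambda'+\Lambda''$, where $\Lambda'$ is obtained by replacing $y$ by $\min(y,e^{k_0})$. The function $\Lambda'$ is bounded and continuous, so its increments tend to $0$ by Corollary \ref{c:incr}. On the other hand,
\[\Lambda''=\int_{k_0}^\infty1_{\{k<\log y_j\}}\,e^k1_{\{y\ge e^k\}}\,dk.\]
In the horoball $\xi$, replace $\log y_j$ by $Y_\xi$. By (a) and \eqref{eq:freeze}, this changes $\Lambda''(\tau_R,v)$ by $O(1+D_R)$, and only where $y\ge e^{k_0}$. By \eqref{eq:height}, \eqref{eq:D} and \eqref{eq:scale},
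\[\mu_R(\Lambda'')=m(R)+O(e^{-k_0/2}+Re^{-R}),\qquad m(R)=\sum_\xi\int_{k_0}^\infty1_{\{k<Y_\xi\}}I_\xi(R-k)\,dk.\]

Let $\zeta_0$ be the indicator function of $(0,h]$. A change of variable gives
\[m(R+h)-m(R)=\sum_\xi\int_{k_0-h}^{k_0}1_{\{k+h<Y_\xi\}}I_\xi(R-k)\,dk-\int_{k_0}^\infty S_{\zeta_0}(k,R-k)\,dk.\]
In the first term, the horoballs with $Y_\xi=\infty$ contribute $o(1)$ by Proposition \ref{p:deep} (i). For the others, $1_{\{k+h<Y_\xi\}}=\sum_{l\ge1}\zeta_0(Y_\xi-k-lh)$. Their contribution is therefore
\[\int_{k_0}^\infty S_{\zeta_0}(k,R-[k])\,dk,\]
where $[k]\in[k_0-h,k_0)$ is congruent to $k$ modulo $h$. Thus, up to $o(1)$, both terms have the form $\int_{k_0}^\infty S_{\zeta_0}(k,r_k)\,dk$ with $|r_k-R|\le k$.

Choose Lipschitz functions with compact support such that $0\le\zeta_-\le\zeta_0\le\zeta_+$. By Proposition \ref{p:deep} (ii), both terms lie between
\[\int_{k_0}^\infty\big(S_{\zeta_-}(k,R)-\e_{\zeta_-}(k)\big)dk\quad\text{and}\quad\int_{k_0}^\infty\big(S_{\zeta_+}(k,R)+\e_{\zeta_+}(k)\big)dk.\]
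Since $\sum_\xi I_\xi(R)\le C$, we conclude that
\[\limsup_{R\to\infty}|\mu_{R+h}(\Lambda_j)-\mu_R(\Lambda_j)|\le C\|\zeta_+-\zeta_-\|_{L^1}+\int_{k_0}^\infty(\e_{\zeta_-}+\e_{\zeta_+})+Ce^{-k_0/2}.\]
Let first $k_0\to\infty$, and then $\|\zeta_+-\zeta_-\|_{L^1}\to0$. This proves \eqref{eq:last}, and the theorem.\qed

\section{Applications}\label{s:appl}

We no longer assume (H). Let $V'$ be the quotient of $V$ by the subspace $\{w:f_w\equiv0\}$. The vectors with $f_v\equiv0$ or $\chi(v)<\lambda_1(V')$ form a proper subspace, because the top exponent of a sum of subrepresentations is the largest of their top exponents. Choose one lift $\xi$ of each puncture of $X^0$. Then $b(v)=0$ outside the finitely many proper subspaces $\{\ord_\xi f_v>\ord_\xi F\}$. If $\rho$ is strongly irreducible, then $\rho(\Gamma^0)v$ spans $V$ for every $v\ne0$, so there are no exceptions.

\subsection{Sums of exponents}
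\begin{proof}[Proof of Corollary \ref{cor:sum}]
Apply Theorem \ref{thm} to the representation $\bigwedge^kV^*$, the line bundle $\bigwedge^k\mathcal E$, and a decomposable vector $v$ defining $P$. We have $\pdeg\bigwedge^k\mathcal E=\pdeg\mathcal E$ \cite[\S2]{EKMZ}. The quotient $V'$ above is dual to the flat subbundle generated by $\bigwedge^k\mathcal E$. By time reversal, the two have the same top exponent. Finally, the decomposable vectors form an irreducible variety spanning $\bigwedge^kV^*$, so a generic one avoids the exceptional subspaces.
\end{proof}

\subsection{Vanishing degree}
\begin{proof}[Proof of Corollary \ref{cor:omit}]
By Theorem \ref{thm}, equality holds if and only if $\deg(v)=0$ for one, or equivalently for every, $v\ne0$. This is the case if $s$ omits a hyperplane.

Conversely, assume $\deg(v)=0$. For $r>0$, the function
\[(g,[w])\longmapsto\sum_{z\in Z_w}(r-d(go,z))_+\]
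is continuous and nonnegative on $\mathcal B$. Its $\mu_R$-integral is at most $C(r)e^{-R}\#(Z_v\cap B(o,R+r+1))$, which tends to $0$. So it vanishes almost everywhere for any limit point of $(\mu_R)$. Since $r$ is arbitrary, $Z_w$ is empty for some $w\ne0$.
\end{proof}

\subsection{Projective structures with cone points}
\begin{proof}[Proof of Corollary \ref{cor:cone}]
After passing to a finite cover, the holonomy lifts to $\mathrm{SL}(2,\cc)$. The developing map defines a line subbundle $\mathcal L$, which extends to $\overline X$ because the singularities are regular. The Wronskian $F\wedge dF$ is a nonzero meromorphic $1$-form on $\overline X$. Its order is $2\ord_xF+k_x$ at a point $x\in X$ of branching order $k_x$, and $2\ord_pF+\vartheta_p-1$ at a puncture $p$. Summing the orders gives
\[2\pdeg\mathcal L+k+\sum_p\vartheta_p=\eu.\]
The exceptional subspaces are finitely many points of $\pp^1$, and a non-elementary representation is strongly irreducible. The formula now follows from Theorem \ref{thm}.
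\end{proof}

The appendix of the 2013 version of \cite{DD} treats branched parabolic structures, and has $k$ in place of $k/2$. The case of a meromorphic function, where $\chi=0$ and the formula is that of Riemann and Hurwitz, confirms the factor $1/2$.

\end{document}
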